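\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\der}{{\rm d}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bZ}{\bar Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Einstein's equations and real analyticity]{Einstein's equations and the real analyticity of twisting spacetimes and their CR manifolds}
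\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth Lorentzian Einstein 4-manifold of locally constant Petrov type which carries a twisting shearfree congruence of null geodesics is real analytic. The cosmological constant is arbitrary and no symmetry is assumed. Unless the Weyl tensor vanishes, the CR manifold defined by the congruence is locally a real analytic hypersurface in $\bbC^2$. Thus the Einstein equations, which were known to make this CR manifold embeddable, in fact make it analytic. The conclusion comes from the interplay of the twist with the leading component of the Weyl tensor.
\vskip5pt\centerline{\small\textbf{MSC classification}: 32V30, 35H10, 83C05, 83C20}
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Smooth, embeddable and analytic CR structures}
Let $M$ be a 3-manifold with a complex vector field $Z$, given up to scale, such that $Z$, $\bZ$ and $[Z,\bZ]$ are linearly independent at every point. This is a \emph{strictly pseudoconvex CR manifold}. Solutions of $\bZ f=0$ are \emph{CR functions}, and $M$ is \emph{locally embeddable} if near each point two of them embed it in $\bbC^2$. Throughout the paper `smooth' means $C^\infty$ and `analytic' means real analytic.

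There are three classes of such structures,
$$\{\text{analytic}\}\subsetneq\{\text{locally embeddable}\}\subsetneq\{\text{smooth}\}.$$
The second inclusion is strict by the examples of Nirenberg \cite{Ni}; see also \cite{JT}. One therefore looks for geometric conditions, other than analyticity, which place a smooth structure in the middle class. A candidate comes from general relativity.

\subsection{Einstein lifts}
Let $(\cM,g)$ be a Lorentzian 4-manifold foliated by shearfree null geodesics with tangent vector $k$. The local leaf space $M$ of this \emph{congruence} is a CR manifold, and $(\cM,g)$ is called a \emph{lift} of $M$. The congruence is \emph{twisting} if $g(k)\wedge\der g(k)$ is nowhere zero, which says exactly that $M$ is strictly pseudoconvex. We are concerned with lifts satisfying
\begin{equation}\label{ein}
Ric(g)=\Lambda g,\qquad\Lambda\in\bbR .
\end{equation}
By the Goldberg--Sachs theorem $k$ is then a multiple principal null direction, so the Petrov type at each point is $II$, $D$, $III$, $N$ or $0$. These are the twisting algebraically special gravitational fields \cite{KSMH}. To describe the CR structures having such lifts is an old problem, see \cite{NT}.

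Following Lewandowski, Nurowski and Tafel \cite{LNT}, Hill, Lewandowski and Nurowski \cite{HLN} proved that $M$ is locally embeddable if it has a Ricci flat lift of locally constant Petrov type. They obtained the same conclusion for lifts of type $II$ or $D$ with a cosmological constant and aligned pure radiation. Further criteria of this kind are in \cite{SG,TC}. Two questions raised in \cite{HLN} were settled recently. Ganji \cite{Ga} showed that every smooth embeddable $M$ has a pure radiation lift of type $II$ or $D$. Curry \cite{Cu} disproved Trautman's conjecture that a null Maxwell field alone implies embeddability.

These results leave open how much of the middle class is reached by the equations (\ref{ein}) themselves. We show that curved solutions of constant Petrov type never leave the smallest class, and that the spacetime metric is analytic too. Einstein metrics are analytic in Riemannian signature \cite{DK}, and in Lorentzian signature when there is a timelike Killing field \cite{MzH}. In both situations the reason is ellipticity, which is not available here.

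\subsection{The method and its sources}
The equations (\ref{ein}) reduce to a nonlinear system on $M$ which is characteristic in the direction of the contact form. Its highest order terms cannot be responsible for analyticity, since they are present for congruences in Minkowski space, and these need not be analytic. We show that a nonzero Weyl tensor links the linearized equations into a closed chain. The chain collapses to one scalar equation with leading term
$$Z^4\bZ^4\quad(\text{types }II,D),\qquad Z^3\bZ^3\quad(\text{type }III),\qquad Z^2\bZ^2\quad(\text{type }N).$$
Such an operator is invertible on only one half of the characteristic set. This is enough, because the original system is real.

The operator $Z^4\bZ^4$ is a relative of the Teukolsky--Starobinsky operator, which governs algebraically special perturbations of the Kerr metric; compare Wald \cite{Wa}. That a lower order term can restore analytic regularity to an operator of Lewy type was found by Stein \cite{St}. The linear theory of analytic regularity on contact manifolds is due to Treves \cite{Tr} and Tartakoff \cite{Ta}, and a quasilinear sum of squares is treated in \cite{TZ}. These theorems do not cover our system, in which even the contact structure is unknown, so we prove what we need in Section \ref{crit}. There we use the known device of deducing analyticity from analytic dependence on a parameter \cite{An}, in a Lagrangian form familiar from fluid mechanics \cite{Sh}. We also use Omori's treatment of contact transformations of Sobolev class \cite{Om,EP}.

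\section{Local analyticity theorems}
Let $(\cM,g)$ be a smooth solution of (\ref{ein}) with a smooth twisting shearfree congruence of null geodesics. Call a point of $\cM$ \emph{regular} if it has a neighborhood in which the Petrov type is everywhere $II$ or $D$, or everywhere $III$, or everywhere $N$, or everywhere $0$. The multiplicity of the principal null direction $k$ is upper semicontinuous. Hence \emph{every point of type $II$ or $D$ is regular}, and the regular points form a dense open set. If the Petrov type is locally constant, all points are regular.

\begin{theorem}\label{main}
Near a regular point at which the Weyl tensor is not zero, there are coordinates in which both the metric and the congruence are analytic. The CR manifold of the congruence is there CR equivalent to an analytic hypersurface in $\bbC^2$.
\end{theorem}

For the metric alone the Weyl tensor need not be mentioned.

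\begin{theorem}\label{metric}
A smooth Lorentzian Einstein 4-manifold of locally constant Petrov type which admits a twisting shearfree congruence of null geodesics has an analytic atlas in which the metric is analytic. Without the assumption on the Petrov type the same holds on the dense open set of regular points.
\end{theorem}

The next statement should be compared with \cite[Theorem 2.4]{HLN}. In it $PN\subset\bbC\mathbb P^3$ is the real hyperquadric of signature $(1,1)$, the space of light rays of compactified Minkowski space.

\begin{theorem}\label{cr}
Let $M$ be a smooth strictly pseudoconvex 3-dimensional CR manifold with a lift which satisfies (\ref{ein}) and has locally constant Petrov type. Then near each point $M$ is CR equivalent to
\begin{itemize}
\item[(i)] an analytic hypersurface in $\bbC^2$, if the type is not $0$,
\item[(ii)] a CR submanifold of $PN$, if the type is $0$.
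\end{itemize}
\end{theorem}

So the only nonanalytic CR structures obtained in this way are those which Minkowski space already provides. Theorem \ref{metric} also gives unique continuation for twisting fields, by the standard properties of analytic metrics (for the second assertion see \cite{No,Am}).

\begin{corollary}
Near a regular point the metric is determined by the curvature tensor and its covariant derivatives at that point. If $\cM$ is connected and simply connected and all its points are regular, then every Killing field on a connected open subset extends to $\cM$.
\end{corollary}

The theorems apply to the Kerr metric off its equatorial plane, to the Taub--NUT and Hauser metrics, and to all the twisting vacuum families in \cite{KSMH}. Their content, however, concerns the general solution, which is not known explicitly. We end the section with three examples showing what the hypotheses are for.

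\begin{remark}[The twist]
Let $f>0$ be smooth and not analytic. The plane wave $2\der\zeta\der\bar\zeta+2\der u\,(\der r+f(u){\rm Re}(\zeta^2)\der u)$ is Ricci flat and of type $N$, and $\partial_r$ is geodesic and shearfree. Along the geodesic $\zeta=r=0$, with affine parameter $u$, a curvature component in a parallel frame is a constant multiple of $f(u)$. This metric is therefore not analytic in any atlas. By Theorem \ref{metric} a twisting wave has no such free profile.
\end{remark}

\begin{remark}[The last Einstein equation]
Admitting aligned pure radiation means dropping one of the ten equations (\ref{ein}). Then, by \cite{Ga}, every smooth strictly pseudoconvex hypersurface has a lift of type $II$ or $D$. Theorem \ref{main} fails for any hypersurface germ whose Cartan invariant vanishes to infinite order but not identically.
\end{remark}

\begin{remark}[The Weyl tensor]
Write $PN$ locally as ${\rm Im}\,z_3=|z_1|^2-|z_2|^2$. Let $f$ be a smooth function on $\bbC$, flat at $0$, and equal to $\exp(-(-iz_3)^{-1/2})$ in the sector $|\arg(-iz_3)|\le3\pi/4$. On the submanifold $z_2=f(z_3)$ of $PN$ we have ${\rm Im}\,z_3\ge-|f(z_3)|^2$, so near the origin $z_3$ stays in the sector. The submanifold is thus CR and strictly pseudoconvex, and it is not analytic. By the twistor correspondence \cite{PR} it is a nonanalytic twisting shearfree congruence in Minkowski space.
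\end{remark}

We make no claim at points which are not regular, and we do not determine which analytic CR structures have Einstein lifts.

\section{A criterion for analyticity}\label{crit}
\subsection{The statement}
In this section we work with germs at $0\in\bbR^3$. Let $w$ be a smooth $\bbR^N$-valued solution of a system
$$\cF(x,j^{N_0}w)=0$$
of $N'$ real analytic equations. Let $\cA_i$ be the ring of complex functions $f(x,j^iw(x))$ with $f$ analytic near $(0,j^iw(0))$, and put $\cA=\bigcup\cA_i$. Let $\cD$ be the ring of differential operators with coefficients in $\cA$. The linearization $\cL$ of $\cF$ at $w$ is an $N'\times N$ matrix over $\cD$. Using row vectors, we form the left module
$$\sM=\cD^N/\cD^{N'}\cL$$
and write $v$ for the column of its $N$ standard generators. An identity in $\sM$ is just a differential consequence of the linearized equations $\cL v=0$. Complex conjugation acts on $\sM$.

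Suppose that $\cD$ contains a complex vector field $Z$ and a real vector field $T$ such that $(Z,\bZ,T)$ and $(Z,\bZ,[Z,\bZ])$ are both frames. We assign to $Z^a\bZ^bT^j$ the \emph{order} $a+b+2j$. The usual order of a differential operator will be called its \emph{degree}. Modulo lower order terms, $T$ and functions commute with everything.

We also need a formal inverse of $T$. Let $\cE$ be the ring of series $\sum c_{abj}Z^a\bZ^bT^j$ with $a,b\ge0$, $j\in\mathbb Z$ and $c_{abj}\in\cA$, having only finitely many terms above any given order. The product is defined by the usual rule $T^{-1}Q=\sum_{i\ge0}(-{\rm ad}\,T)^i(Q)\,T^{-1-i}$. This makes sense because ${\rm ad}\,T$ raises the order by at most one. Two facts will be used repeatedly.
\begin{itemize}
\item An element $fT^j+(\text{lower order})$ with $f(0)\neq0$ is invertible, by the Neumann series.
\item Up to terms of arbitrarily low order, any element can be written as $T^{-j}Q$ with $Q\in\cD$ and $j$ large.
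\end{itemize}
Put $\widehat\sM=\cE^N/\cE^{N'}\cL$. We write $O_j(f)$ for any expression $Qf$ with $\ord Q\le j$. In $\sM$ the operator $Q$ is a matrix over $\cD$, and in $\widehat\sM$ it is a matrix over $\cE$.

\begin{theorem}\label{criterion}
Assume the following.
\begin{itemize}
\item[(A)] There is a finite column $e=Ev$ of elements of $\sM$, with $E$ real, which contains the entries of $v$ and satisfies, for some $q\ge1$,
$$(Z\bZ)^qe=O_{2q-2}(Te)+O_{2q-1}(e).$$
\item[(B)] $\widehat\sM$ is generated by one element $y$ which satisfies, for some $n\ge1$,
$$Z^n\bZ^ny=O_{2n-1}(y).$$
\end{itemize}
Then $w$ is analytic near $0$.
\end{theorem}

The proof occupies the rest of the section. We show that the high derivatives of $w$ solve a linear system which has a left inverse, and that this property survives contact changes of coordinates. The transport of the low derivatives along a suitable contact flow is then an analytic ordinary differential equation in a Sobolev space.

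\subsection{Removing the formal inverse}
Write $y=Y_0v$ and $v=Q_0y$. Split $Y_0=T^{-j}Y+Y_1$, where $Y$ is differential and $Y_1Q_0$ has negative order. Then $Yv=T^j(1-Y_1Q_0)y$ is another generator satisfying (B). So we may assume that $y=Yv$ comes from $\sM$. We keep the notation $v=Q_0y$ and fix an integer $d\ge1$ with $\ord Q_0<d$.

Suppose that $Qv=Rv$ in $\widehat\sM$, with $Q$ differential and $\ord R<i$. Then $Q-R=R_1\cL$ for some $R_1$ over $\cE$. Approximate $R_1$ closely by $T^{-j}R_2$ with $R_2$ differential. The operator $T^jQ-R_2\cL$ is then differential and of order less than $i+2j$. Thus $T^jQv=O_{i+2j-1}(v)$ holds in $\sM$.

Now truncate the formal operators in $v=Q_0y$ and in (B), so that the remainders applied to $y=Yv$ are $O_{-1}(v)$ and $O_{2n-d-1}(v)$ respectively. Multiply by a power of $T$ and use the previous paragraph. Together with (A) this gives, for some $p>d$, the following identities in $\sM$:
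\begin{equation}\label{sys}
\begin{aligned}
(Z\bZ)^qe-P_1Te-P_2e&=0,&\qquad&\ord P_1\le2q-2,&\ &\ord P_2<2q,\\
T^pZ^n\bZ^ny-Q_1y-Q_2e&=0,&&\ord Q_1<2p+2n,&&\ord Q_2<2p+2n-d,\\
T^pe-Q_3y-Q_4e&=0,&&\ord Q_3<2p+d,&&\ord Q_4<2p,\\
y-Ye&=0.
\end{aligned}
\end{equation}
For the third line we have applied the argument to $e=EQ_0y$ in place of $v=Q_0y$, after enlarging $d$ at the outset so that $\ord(EQ_0)<d$. Fix an integer $l$ greater than $2q$, $2p+2n$, $2p+d$ and $\ord Y$.

\subsection{The system for the high derivatives}
\begin{lemma}\label{prol}
Let $s\ge l$, and let $\kappa$ be sufficiently large. There are finite columns of smooth functions $\bfe$ (real) and $\bfy$ (complex) with the following properties.
\begin{itemize}
\item[(i)] All $\partial^\beta w$ with $\kappa\le|\beta|\le\kappa+s$ are among the entries of $\bfe$.
\item[(ii)] They solve a system $\fL(\bfe,\bfy)=\mathbf f$, where $\fL$ has the form of the left hand side of (\ref{sys}), with new matrices $P_i,Q_i,Y$ obeying the same bounds on the order.
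\item[(iii)] The coefficients of $\fL$ and the entries of $\mathbf f$ belong to $\cA_{\kappa-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
For a row operator $Q=\sum q_\beta\partial^\beta$ put $Q^\sharp=\sum_{|\beta|\ge\kappa}q_\beta\,\partial^\beta w$. This operation commutes with left multiplication by functions. Let $\bfe$ and $\bfy$ consist of the functions $\bfe_\gamma=(\partial^\gamma E)^\sharp$ and $\bfy_\gamma=(\partial^\gamma Y)^\sharp$ with $|\gamma|\le\kappa+s$. Then (i) holds. We make three observations.

(a) \emph{If $|\alpha|+2N_0<2\kappa$, then $(\partial^\alpha\cL)^\sharp$ has entries in $\cA_{\kappa-1}$.} Indeed, the coefficient of $\partial^\beta$ in $\partial^\alpha\cL$ is the partial derivative of the total derivative $D^\alpha\cF$ with respect to the jet variable $w_\beta$. It involves only jets of degree at most $|\alpha|+2N_0-|\beta|$, which is less than $\kappa$ if $|\beta|\ge\kappa$. So $D^\alpha\cF$ is affine in the variables $w_\beta$, $|\beta|\ge\kappa$, with linear part $(\partial^\alpha\cL)^\sharp$. Since $D^\alpha\cF$ vanishes on $w$, the claim follows.

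(b) Let $Q^{(\beta)}$ be obtained by applying $\partial^\beta$ to the coefficients of $Q$ in the coordinates $x$. \emph{If $\beta\ne0$, then $Q^{(\beta)}=\sum_{|\alpha|\le|\beta|}Q_{\beta\alpha}\partial^\alpha$ with $\ord Q_{\beta\alpha}\le\max(\ord Q-1,0)$.} To see this, write $Q$ as a combination of words in $Z,\bZ$ of length at most $\ord Q$. The commutator with $\partial_i$ either differentiates a coefficient or replaces one letter by another vector field. Commute that field to the right end of the word, and expand the last field of each resulting word in the $\partial_j$. Then use induction on $|\beta|$.

(c) \emph{If $Q'$ has degree at most $l$, then $Q'(Q^\sharp)-(Q'Q)^\sharp$ is a linear combination of the $\partial^\beta w$ with $\kappa\le|\beta|<\kappa+l$.} Its coefficients are built from those of $Q'$ and from at most $l$ derivatives of the $q_\beta$ with $\kappa-l\le|\beta|<\kappa$. This is because the difference equals $-(Q'\sum_{|\beta|<\kappa}q_\beta\partial^\beta)^\sharp$.

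Each line of (\ref{sys}) is an operator identity $Q'E+Q''Y=R\cL$. Apply $\partial^\gamma$, expand by $\partial^\gamma Q=\sum\binom\gamma\beta Q^{(\beta)}\partial^{\gamma-\beta}$ for $Q=Q',Q'',R$, and then apply $\sharp$. Terms of degree less than $\kappa$ disappear. Hence only $|\beta|\le s+c$ contributes, with $c$ independent of $\kappa$.

By (b) and (c) the left side becomes $Q'\bfe_\gamma+Q''\bfy_\gamma$, plus terms of lower order in the entries of $\bfe$ and $\bfy$, plus terms of order zero. All these extra terms are permitted by the bounds in (\ref{sys}). Their coefficients involve a number of derivatives of $w$ which is bounded independently of $\kappa$, so they lie in $\cA_{\kappa-1}$ for large $\kappa$. The same holds for the coefficients of the relevant $R^{(\beta)}$, and so by (a) the right side lies in $\cA_{\kappa-1}$.
\end{proof}

\subsection{The estimate}
On $\bbC\times\bbR$, with coordinates $(z,t)$, put
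$$L=\partial_z-\tfrac i2\bar z\partial_t,\qquad\tau=-i\partial_t,\qquad\Box=-\bar LL\ge0,\qquad\Delta=-L\bar L-\bar LL=2\Box+\tau\ge0.$$
Since $[L,\bar L]=-\tau$, we have
\begin{equation}\label{landau}
L^n\bar L^n=(-1)^n(\Box+\tau)(\Box+2\tau)\cdots(\Box+n\tau).
\end{equation}
The commuting self-adjoint operators $\omega=(1+\tau^2)^{1/4}$ and $\Gamma=(1+\omega^{-2}\Delta)^{1/2}$ are both at least $1$. For integers $j\ge0$, $a$, $b$ we define
$$\|f\|_{j;a,b}=\big\|(\omega^a1_{\tau\ge0}+\omega^b1_{\tau<0})\,\Gamma^jf\big\|_{L^2}.$$
Let $L^I$ denote a word of length $|I|$ in $L,\bar L$. It is known that $\|\Delta^{i/2}f\|_{L^2}$ is comparable to $\sum_{|I|=i}\|L^If\|_{L^2}$ \cite[\S4]{Fo}. Therefore $\|f\|_{j;a,b}$ is comparable to $\sum_{|I|\le j}\|L^If\|_{0;a-|I|,b-|I|}$.

Each of our weights $\varpi(\tau)$ satisfies $\varpi(\tau+\tau')\le C(1+|\tau'|)^C\varpi(\tau)$. By Young's inequality in $\tau$, multiplication by a sufficiently differentiable function with compact support is bounded in all these norms. Consequently
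\begin{equation}\label{map}
\|Qf\|_{j;a-i,b-i}\le C\|f\|_{j+i;a,b}\qquad\text{for }Q=\sum_{|I|\le i}c_IL^I.
\end{equation}
Here the $c_I$ are constant outside a fixed compact set, and $C$ is controlled by their $C^{r}$ norms, with $r$ depending only on $i,j,a,b$.

By Darboux's theorem there are smooth coordinates $(z,t)$, centered at $0$, in which $Z,\bZ$ span the same planes as $L,\bar L$. After an automorphism of the Heisenberg group we have $Z=L$ at $0$. Put $J=8l^2$, $a=l+4$, $b=a-3l$, and
\begin{align*}
\|(\bfe,\bfy)\|_X&=\|\bfe\|_{J+l;a,a}+\|\bfy\|_{2n;a+d,a-l}+\|\bfy\|_{J;a-l,a-l},\\
\|f\|_{X'}&=\|f_1\|_{J+l-2q;a-2q,a-2q}+\|f_2\|_{0;a+d-2p-2n,b}+\|f_3\|_{0;a-2p,b}+\|f_4\|_{J;a-l,a-l},\\
|(\bfe,\bfy)|&=\|\bfe\|_{l;a-1,a-1}+\|\bfy\|_{l;a+d-1,a-l-1}.
\end{align*}
In these definitions, and until the end of this subsection, $(\bfe,\bfy)$ is a variable pair with $\bfe$ real. Let $B$ be a ball about $0$ in the coordinates $x$. Let $X$ be the space of pairs of finite norm supported in $\bar B$, and $X'$ the space of quadruples of finite norm. Up to equivalent norms both are real Hilbert spaces. Since $a\ge4$, the $X$ norm controls the $H^2$ norm of $\bfe$, and hence its supremum.

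The third norm is weak, in the sense that for every $\epsilon>0$
\begin{equation}\label{weak}
|(\bfe,\bfy)|\le\epsilon\|(\bfe,\bfy)\|_X+C_\epsilon\|(\bfe,\bfy)\|_{L^2}.
\end{equation}
By the spectral theorem it suffices to check that its symbol is at most $C\omega^{-1/2}\Gamma^{-1}$ times that of the $X$ norm. This is evident except for $\bfy$ on $\tau\ge0$. There it follows from $d\le l$, which gives
$$\omega^{a+d-1/2}\,\Gamma^{2l}\le(\omega^{a+d})^{1-\frac1{4l}}(\omega^{a-l}\Gamma^J)^{\frac1{4l}}.$$

Call an operator \emph{admissible} if it has the form
$$(\bfe,\bfy)\mapsto\big(P\bfe,\ \ P'\partial_t^p\bfy-Q_1\bfy-Q_2\bfe,\ \ P''\partial_t^p\bfe-Q_3\bfy-Q_4\bfe,\ \ P'''\bfy-Y\bfe\big),$$
where $P,P',P'',P''',Y$ have orders at most $2q,2n,0,0,l$, and the $Q_i$ obey the bounds in (\ref{sys}). Every vector field is a multiple of $\partial_t$ plus a term of order one, so $\fL$ is admissible. By (\ref{map}), the terms containing the $Q_i$ are bounded in $X'$ by $C|(\bfe,\bfy)|$, and admissible operators are bounded from $X$ to $X'$.

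We fix $r$, depending only on $l$, so large that the operator norm is controlled by the $C^r$ norms of the coefficients, and that $C^r$ functions supported in $\bar B$ lie in $X$ and $X'$. We put $s=r+l+3$ and take $\kappa$ and $\fL$ from Lemma \ref{prol}.

\begin{lemma}\label{est}
For suitable Darboux coordinates and small $B$ we have $\|(\bfe,\bfy)\|_X\le C\|\fL(\bfe,\bfy)\|_{X'}$ on $X$.
\end{lemma}
\begin{proof}
Apply a Heisenberg dilation to the coordinates and multiply $Z$ by the corresponding constant. This makes $Z$ as close to $L$ as we wish in $C^{r+l}$ on the unit ball. Multiplying the equations by nonvanishing functions, we may replace their leading operators by $(Z\bZ)^q$, $Z^n\bZ^n\partial_t^p$ and $\partial_t^p$. We cut off the variable parts of the coefficients outside a fixed neighborhood of $0$ containing $B$. Write $f=\fL(\bfe,\bfy)$ and $K=\|f\|_{X'}+|(\bfe,\bfy)|$. The constants below do not depend on $B$.

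On $\tau\ge1$ the operator (\ref{landau}) is bounded below in modulus by $c\,\omega^{2n}\Gamma^{2n}$. On $\tau\le1$ we use the weak norm. This gives
$$\|\bfy\|_{2n;a+d,a-2l}\le C\|L^n\bar L^n\partial_t^p\bfy\|_{0;a+d-2p-2n,b}+C|(\bfe,\bfy)|,$$
with $C$ independent of the dilation. By (\ref{map}), replacing $L$ by $Z$ costs a small multiple of the left side. The second equation therefore yields $\|\bfy\|_{2n;a+d,a-2l}\le CK$.

In the same way the third equation yields $\|1_{\tau\ge0}\bfe\|_{0;a,a}\le CK$. Since $\bfe$ is \emph{real}, it follows that $\|\bfe\|_{0;a,a}\le CK$.

Next, $(L\bar L)^q$ equals $(-\Delta/2)^q$ plus $\partial_t$ times an operator of order $2q-2$. This last term, as well as $P_1T\bfe$ and $P_2\bfe$, is bounded in the norm used for $f_1$ by $C\|\bfe\|_{J+l-1;a,a}$. Absorbing $(Z\bZ)^q-(L\bar L)^q$ as before, we obtain from the first equation
$$\|\bfe\|_{J+l;a,a}\le CK+C\|\bfe\|_{J+l-1;a,a}.$$
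Since $\Gamma^{J+l-1}\le\epsilon\Gamma^{J+l}+C_\epsilon$, we conclude that $\|\bfe\|_{J+l;a,a}\le CK$. The fourth equation now gives $\|\bfy\|_{J;a-l,a-l}\le CK$.

Altogether $\|(\bfe,\bfy)\|_X\le CK$. By (\ref{weak}) we may replace the weak norm in $K$ by the $L^2$ norm. Poincar\'e's inequality in $t$ bounds the latter by $C\,{\rm diam}(B)\|(\bfe,\bfy)\|_X$, which is absorbed if $B$ is small.
\end{proof}

\subsection{Contact deformations}
From now on $(\bfe,\bfy)$ is again the pair of Lemma \ref{prol}. Let $\theta=\theta_i\der x^i$ be a real contact form with coefficients in $\cA$ which annihilates $Z$. We may suppose $\kappa$ was taken so large that $\theta_i$, $\theta_{ij}=\partial_i\theta_j-\partial_j\theta_i$ and the components of $Z$ and $T$ lie in $\cA_{\kappa-1}$. Let $H^s_0$ be the space of real $H^s$ functions on $\bbR^3$ supported in $\bar B$.

A \emph{datum} is a collection $D=(\Phi,W)$, with $W=(W_\beta)_{|\beta|<\kappa}$, which differs from $D_0=({\rm id},j^{\kappa-1}w)$ by a small element of $H_0^s$. It is \emph{genuine} if $\Phi^*\theta$ is a multiple of $\theta$ and $W_\beta=(\partial^\beta w)\circ\Phi$.

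For each of the finitely many $f\in\cA_{\kappa-1}$ which we use, fix an analytic representative and put $f(D)=f(\Phi,W)$. Since $H^s(B)$ is a Banach algebra, $f(D)$ depends analytically on $D$. For genuine $D$ it equals $f\circ\Phi$.

\begin{lemma}\label{close}
For $|\beta|=\kappa$ there is an analytic map $D\mapsto W_\beta(D)\in\partial^\beta w+H^s_0$, defined near $D_0$, which equals $(\partial^\beta w)\circ\Phi$ on genuine data.
\end{lemma}
\begin{proof}
Let $T_D=(\der\Phi)^{-1}T(D)$. Let $Z_D$ be the projection of $(\der\Phi)^{-1}Z(D)$ along $\partial_t$ to the span of $L,\bar L$. In $\fL$ replace $Z$, $T$ and each coefficient $f$ by $Z_D$, $T_D$ and $f(D)$. Since $Z_D$ has order one, the resulting operator $\fL_D$ is admissible. Its coefficients lie in $H^{s-l}\subset C^r$ and are analytic in $D$. So $\fL_D:X\to X'$ is an analytic family of bounded operators.

For genuine $D$ the projection has no effect, and $\fL_D$ is the pullback of $\fL$ by $\Phi$. The difference $\upsilon=(\bfe,\bfy)\circ\Phi-(\bfe,\bfy)$ then belongs to $X$ and satisfies
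$$\fL_D\upsilon=\mathbf f(D)-\fL_D(\bfe,\bfy).$$
The right side is supported in $\bar B$, and it defines an analytic $X'$-valued function of an arbitrary datum. By Lemma \ref{est}, $\fL=\fL_{D_0}$ has a bounded left inverse $\mathfrak R$. Hence
$$\upsilon=(\mathfrak R\fL_D)^{-1}\mathfrak R\big(\mathbf f(D)-\fL_D(\bfe,\bfy)\big).$$
Thus for $\kappa\le|\gamma|\le\kappa+s$ the function $(\partial^\gamma w)\circ\Phi$ is the restriction to genuine data of an analytic $C^0(\bar B)$-valued map.

By the chain rule, each derivative of $(\partial^\beta w)\circ\Phi$ of degree at most $s$ is a sum of these functions times products $\partial^{\alpha_1}\Phi\cdots\partial^{\alpha_j}\Phi$ with $\sum|\alpha_i|\le s$. Such products are continuous polynomial maps $H^s\to L^2$, since all factors but one lie in $H^2$. Finally, the map $f\mapsto(\partial^\alpha f)_{|\alpha|\le s}$ from $H^s_0$ to $L^2(B)$ has a bounded left inverse. Applying it to the derivatives of $(\partial^\beta w)\circ\Phi-\partial^\beta w$ defines $W_\beta(D)$.
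\end{proof}

It remains to produce enough genuine data. Let $\Omega$ be the Hilbert space of 1-forms $\alpha\in H_0^{s-1}$ with $\der\alpha\in H^{s-1}_0$. For a vector field $U$ and a function $\varrho$, both in $H^s_0$, put
$$\Theta_D(U,\varrho)=\der\big(\theta_i(D)U^i\big)+\theta_{ij}(D)U^i\der\Phi^j-\varrho\,\theta.$$
Since $\der(f\der\Phi^j)=\der f\wedge\der\Phi^j$, this is an analytic family of bounded operators into $\Omega$.

We claim that $\Theta_{D_0}(U,\varrho)=\der(\theta(U))+\iota_U\der\theta-\varrho\theta$ is onto. On a ball there are operators $\mathcal B$ from $j$-forms in $H^{s-1}_0$ to $(j-1)$-forms in $H^s_0$ such that $\alpha=\der\mathcal B\alpha+\mathcal B\der\alpha$ for 1-forms $\alpha$ \cite{CM}. Moreover $(U,\varrho)\mapsto(\theta(U),\iota_U\der\theta-\varrho\theta)$ is a pointwise isomorphism, because $\theta$ is a contact form. This proves the claim. Choose a bounded right inverse $\mathfrak S$ of $\Theta_{D_0}$ and put
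$$\Pi_D=1-\mathfrak S(\Theta_D\mathfrak S)^{-1}\Theta_D.$$
This operator is analytic in $D$ and maps into $\ker\Theta_D$. For $D=D_0$ it is the identity on that kernel.

Cutting off contact Hamiltonians, we find three smooth pairs $(U_i,\varrho_i)\in\ker\Theta_{D_0}$ with $U_i(0)=\partial_i$. For small $\mathbf a\in\bbR^3$ let
$$\big(U(D,\mathbf a),\varrho(D,\mathbf a)\big)=\Pi_D\sum\mathbf a_i(U_i,\varrho_i).$$
Consider the ordinary differential equation
$$\dot\Phi=U(D,\mathbf a),\qquad D=\big(\Phi,(j^{\kappa-1}w)\circ\Phi\big),\qquad\Phi_0={\rm id}.$$
Left composition with a smooth function is a smooth map of $H^s$. So for small $\mathbf a$ a solution $\Phi_\sigma$ exists for $0\le\sigma\le1$. Since $\Theta_D(U,\varrho)=0$, we have $\frac{\der}{\der\sigma}\Phi_\sigma^*\theta=\varrho\,\theta$, and the data $D_\sigma$ are genuine. By Lemma \ref{close} they also solve
$$\dot\Phi=U(D,\mathbf a),\qquad\dot W_\beta=\sum_iW_{\beta+1_i}\,U^i(D,\mathbf a)\quad(|\beta|<\kappa),$$
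where $W_\gamma$ means $W_\gamma(D)$ when $|\gamma|=\kappa$.

This last equation is \emph{analytic} in $(D,\mathbf a)$. Its solution $D_1$ is therefore analytic in $\mathbf a$. Evaluating at $x=0$, we see that $\Phi_1(0)$ and $w(\Phi_1(0))$ are analytic functions of $\mathbf a$. Since $\Phi_1(0)=\mathbf a+O(|\mathbf a|^2)$, the function $w$ is analytic near $0$. Theorem \ref{criterion} is proved.

\section{The Einstein equations and analyticity}
\subsection{The reduced equations}
We first quote the reduction of (\ref{ein}) to $M$. It is due to Hill, Lewandowski and Nurowski \cite[\S\S3.2--3.3]{HLN}, and we use it in their gauge $t=s=0$. The explicit form of the last equation, and of the Weyl scalars for arbitrary $\Lambda$, is taken from Zhang and Finley \cite[Theorem 1]{ZF}.

Locally there are a CR function $\zeta$ and a real 1-form $\lambda$ on $M$ such that the frame $(\partial_0,\partial,\bar\partial)$ dual to $(\lambda,\der\zeta,\der\bar\zeta)$ satisfies $[\partial,\bar\partial]=-i\partial_0$ and $[\partial_0,\partial]=c\,\partial_0$, and such that
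\begin{equation}\label{met}
g=\frac{2p^2}{\cos^2(r/2)}\Big[\der\zeta\der\bar\zeta+\lambda\big(\der r+\mathcal W\der\zeta+\bar{\mathcal W}\der\bar\zeta+\mathcal H\lambda\big)\Big].
\end{equation}
The congruence is tangent to $\partial_r$. The functions $p>0$ and $\mathsf m$ (complex) live on $M$. The coefficients $\mathcal W$, $\mathcal H$ are polynomials in $e^{\pm ir}$, $1/p$, and $p,c,\mathsf m$, their conjugates and their frame derivatives. Put
$$\mathsf a=2\partial\log p+c,\qquad I=\partial(\partial\log p+c)+(\partial\log p+c)^2.$$
The field equations are
\begin{gather}
(\partial+3c)\mathsf m=0,\label{o1}\\
(\partial+2c)\big[p^2(\partial\bar I-2\Lambda p^2\bar{\mathsf a})\big]+2ip\,\partial_0(\mathsf m/p^3)=0,\label{o2}\\
\big[\partial\bar\partial+\bar\partial\partial+\bar c\partial+c\bar\partial+\tfrac12c\bar c+\tfrac34(\partial\bar c+\bar\partial c)\big]p=(\mathsf m+\bar{\mathsf m})p^{-3}+\tfrac23\Lambda p^3.\label{o3}
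\end{gather}
The Weyl scalar $\Psi_2$ is a nonvanishing multiple of $\mathsf m$. If $\Psi_2\equiv0$, then $\Psi_3$ is a nonvanishing multiple of $\partial\bar I-2\Lambda p^2\bar{\mathsf a}$. If also $\Psi_3\equiv0$, then $\Psi_4$ is a nonvanishing multiple of
\begin{equation}\label{o4}
ip^{-2}\partial_0\bar I+\tfrac23\Lambda\big[(\bar\partial+\bar c)\bar{\mathsf a}+2\bar{\mathsf a}^2\big].
\end{equation}

These formulas become shorter if $p$ is absorbed into the frame. Put
$$Z=\partial,\quad T=\frac{\partial_0}{2p},\quad A=-c-\partial\log p,\quad S=-2ip,\quad m=\frac{4i\bar{\mathsf m}}{p^3},\quad\eps=\frac\Lambda3,$$
and $Z_j=Z-jA$, $\bZ_j=\bZ-j\bar A$. Then $\bar S=-S$ and
\begin{equation}\label{comm}
[Z,\bZ]=ST,\qquad[T,Z]=-AT,\qquad TZ_j=Z_{j+1}T-j(TA).
\end{equation}
Define
\begin{gather*}
N=Z_1A,\qquad b=Z_1S,\qquad B=\bZ_1b-2SZ\bar A,\\
\psi=-\bZ N+\tfrac32\eps Sb,\qquad\chi=-TN-\tfrac12\eps Z_3b.
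\end{gather*}
We have $N=-I$ and $b=-2ip\,\mathsf a$. Hence $\bar\psi=\partial\bar I-2\Lambda p^2\bar{\mathsf a}$, and (\ref{o4}) equals $2i\bar\chi/p$. Using the Jacobi identity $\partial\bar c=\bar\partial c$, we find that $B$ is $-4i$ times the left side of (\ref{o3}). So (\ref{o1})--(\ref{o3}) read
\begin{align}
\bZ_3m&=0,\label{e1}\\
\bZ_2\psi&=Tm,\label{e2}\\
B+\eps S^3&=\bar m-m.\label{e3}
\end{align}

We need one consequence of these equations, a Bianchi identity. Let $K=\bZ A$. From (\ref{comm}) and the Jacobi identity,
$$TS=K-\bar K,\qquad\bZ N=Z_2K-S\,TA,\qquad Tb=Z_2TS-S\,TA,$$
so that $Z_2\bar K=\bZ N-Tb$. Since $[Z_3,\bZ_1]=ST+3K-\bar K$, we get
$$\bZ_1Z_3b=Z_3(B+2S\bar K)-S\,Tb-(3K-\bar K)b=Z_3B+2S\bZ N-3T(Sb).$$
Together with $\bZ_1T=T\bZ$ and $Z_3(S^3)=3S^2b$ this gives $\bZ_1\chi=(T+\eps S)\psi-\frac12\eps Z_3(B+\eps S^3)$. By (\ref{e3}) and the conjugate of (\ref{e1}),
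\begin{equation}\label{e4}
\bZ_1\chi=(T+\eps S)\psi+\tfrac12\eps Z_3m.
\end{equation}

\subsection{Coordinates from the second CR function}
Take a regular point at which the Weyl tensor is not zero, and denote its image in $M$ by $0$. There are three cases:
\begin{itemize}
\item Type $II$ or $D$. We put $\nu=3$ and $\Psi=m$.
\item Type $III$. Here $m\equiv0$, and we put $\nu=2$ and $\Psi=\psi$.
\item Type $N$. Here $m\equiv\psi\equiv0$, and we put $\nu=1$ and $\Psi=\chi$.
\end{itemize}
In each case $\Psi(0)\ne0$. Also $\bZ_\nu\Psi=0$, by (\ref{e1}), (\ref{e2}) and (\ref{e4}) respectively.

We build a CR function from $\Psi$ by the method of \cite{LNT,HLN}. The function $f=(\Psi/\Psi(0))^{1/\nu}$ satisfies $\bZ_1f=0$. Solve $T\eta'=f$. Then $T\bZ\eta'=\bZ_1f=0$, so $\bZ\eta'$ depends only on $\zeta,\bar\zeta$. Subtracting from $\eta'$ a solution of the inhomogeneous Cauchy--Riemann equation in the $\zeta$ plane, we obtain $\eta$ with
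\begin{equation}\label{eta}
\bZ\eta=0,\qquad\Psi=\Psi(0)\,(T\eta)^\nu,\qquad T\eta(0)=1.
\end{equation}
Write $\eta=u+iF$ and $G=Tu$. Then $x=({\rm Re}\,\zeta,{\rm Im}\,\zeta,u)$ are coordinates, and
$$T=G\partial_u,\qquad\bZ=\partial_{\bar\zeta}-\frac{iF_{\bar\zeta}}{1+iF_u}\,\partial_u.$$
Thus $Z,T,A,S,\psi,\chi$ are analytic expressions in the jets of
$$w=(F,G),$$
and (\ref{comm}) holds identically in $w$. The same is true of $m$, which is either $0$ or $\Psi(0)(T\eta)^3$.

Let $\cF=0$ consist of the real and imaginary parts of (\ref{e1})--(\ref{e4}) and of the middle equation in (\ref{eta}), together with $\psi=0$ in type $N$. We shall check that this system satisfies (A) and (B).

\subsection{The first condition}
For an expression $f$ in the jets of $w$, let $\delta_0f\in\sM$ be its linearization. Put $\phi=\delta_0F$, $\gamma=\delta_0G/G$ and $\ell_0=-iZ\phi/T\bar\eta$. From $T=G\partial_u$ and $Z\bar\eta=0$ we get
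\begin{equation}\label{d0}
\delta_0(Tf)=T\delta_0f+(Tf)\gamma,\qquad\delta_0(Zf)=Z\delta_0f-(Tf)\ell_0.
\end{equation}
Linearizing (\ref{comm}) then gives
$$\delta_0A=Z\gamma+T\ell_0,\qquad\delta_0S=\bZ_{-1}\ell_0-Z_{-1}\bar\ell_0-S\gamma.$$
Let $X_1={\rm Re}\,Z$ and $X_2={\rm Im}\,Z$, and take
$$e=(\delta_0G,\ \phi,\ X_i\phi,\ X_iX_j\phi).$$
Then $O_{j+2}(\phi)=O_j(e)$ for $j\ge0$. In particular $\ell_0$, $\delta_0S$ and $\delta_0m$ are $O_0(e)$, and $\delta_0A=O_1(e)$.

For $j\ge2$ write $R_j$ for any expression $O_{j-2}(Te)+O_{j-1}(e)$. Consider an operator of order $j$ acting on $e$, or of order $j+2$ acting on $\phi$. Reordering its factors changes the result only by $R_j$.

Since $\delta_0\psi=-\bZ Z\delta_0A+O_2(e)$, equation (\ref{e2}) gives $\bZ^2Z\delta_0A=O_3(e)$. That is,
$$(Z\bZ)^2\gamma=R_4.$$
Equation (\ref{e3}) gives $\bZ Z\delta_0S-S\bZ\delta_0A-2SZ\delta_0\bar A=O_1(e)$. That is,
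$$-\frac{2iG}{|T\eta|^2}(Z\bZ)^2\phi-4SZ\bZ\gamma=R_2.$$
Apply $(Z\bZ)^2X_iX_j$ to the second relation and use the first. The result is $(Z\bZ)^4X_iX_j\phi=R_8$. The first relation also gives $(Z\bZ)^4\delta_0G=R_8$, while $(Z\bZ)^4\phi$ and $(Z\bZ)^4X_i\phi$ are $O_7(e)$. So (A) holds with $q=4$.

\subsection{The second condition}
We now work in $\widehat\sM$. There we can add to $\delta_0$ an infinitesimal change of the coordinate $u$ which keeps $T$ fixed. Put
$$\delta f=\delta_0f+(Tf)\,T^{-1}\gamma,\qquad\xi=\frac{\delta\eta}{T\eta}=T^{-1}\gamma+\frac{i\phi}{T\eta},\qquad\ell=Z_{-1}\bar\xi.$$
Since $\xi-\bar\xi=2iG|T\eta|^{-2}\phi$, the elements $\xi$ and $\bar\xi$ generate $\widehat\sM$. Like $\delta_0$, the map $\delta$ is a derivation which annihilates the equations. By (\ref{d0}) and (\ref{comm}),
\begin{gather*}
\delta(Tf)=T\delta f,\qquad\delta(Z_jf)=Z_j\delta f-(Tf)\ell-jf\,T\ell,\\
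\delta A=T\ell,\qquad\delta N=TZ_1\ell,\qquad\delta S=\bZ_{-1}\ell-Z_{-1}\bar\ell.
\end{gather*}
From (\ref{eta}) and (\ref{e4}) we obtain
\begin{gather}
\delta\Psi=\nu\Psi\,T\xi+(T\Psi)\xi,\label{l1}\\
\bZ_1\delta\chi-T(\chi\bar\ell)=(T+\eps S)\delta\psi+\eps\psi\,\delta S+\tfrac12\eps\big(Z_3\delta m-(Tm)\ell-3m\,T\ell\big).\label{l2}
\end{gather}

The key step is the variation of $\bar\chi=-T\bar N+\frac12\eps\bZ_3\bZ_1S$. Each use of the last relation in (\ref{comm}) produces an error three orders lower, so
$$\delta(T\bar N)=T^2\bZ_1\bZ_{-1}\xi=\bZ_3\bZ_1T^2\xi+O_3(\xi).$$
Further, $\delta(\bZ_1S)=\bZ_1(\delta S-ST\xi)+O_2(\xi)$, and hence $\delta(\bZ_3\bZ_1S)=\bZ_3\bZ_1(\delta S-ST\xi)+O_3(\xi)$. The same operator $\bZ_3\bZ_1$ stands in front of both terms:
\begin{equation}\label{key}
\delta\bar\chi=-\bZ_3\bZ_1h+O_3(\xi),\qquad\text{where}\quad h=T^2\xi+\tfrac12\eps(ST\xi-\delta S).
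\end{equation}
The definition of $h$ gives
\begin{equation}\label{l3}
T^2\xi=h+\tfrac12\eps\bZ_{-1}\ell+O_2(\xi),\qquad\text{and so}\qquad\xi=O_{-4}(h)+O_{-2}(\bar\xi).
\end{equation}
Consequently (\ref{key}) and its conjugate imply
\begin{align}
\delta\bar\chi&=-\bZ^2h+O_1(h)+O_1(\bar\xi),\label{l4}\\
T^2Z^2\bar\xi&=-\delta\chi+O_5(\bar\xi)+O_4(\xi).\label{l5}
\end{align}
Finally, $\delta m=O_2(\xi)$ in all cases. So the conjugate of (\ref{l2}) reads $Z_1\delta\bar\chi=(T-\eps S)\delta\bar\psi+O_3(\xi)+O_3(\bar\xi)$. By (\ref{l3}) and (\ref{l4}) this gives
\begin{equation}\label{l6}
\delta\bar\psi=-T^{-1}Z\bZ^2h+O_0(h)+O_1(\bar\xi).
\end{equation}

Below, for a monomial $Q$, the notation $f\simeq Qf'$ means that $f=(\alpha Q+\text{lower order})f'$ with $\alpha\in\cA$ and $\alpha(0)\ne0$. Each such relation is obtained by inverting an element of $\cE$ whose leading term is a nonvanishing function times a power of $T$. This is where $\Psi(0)\neq0$ is used.

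\subsubsection{Petrov type II or D}
By (\ref{l1}), the variation of (\ref{e2}) is
\begin{equation}\label{l7}
\bZ_2\delta\psi=3m\,T^2\xi+O_3(\xi).
\end{equation}
Inserting (\ref{l6}) in the conjugate of (\ref{l7}), we get $\bar\xi\simeq T^{-3}Z^2\bZ^2h$. Thus $\bar\xi=O_{-2}(h)$ and $\ell=O_{-1}(h)$, and by (\ref{l3}) $\xi=O_{-4}(h)$.

Put $h'=\delta\psi-\frac32\eps m\ell$. By (\ref{e1}) we have $m\bZ_{-1}\ell=\bZ_2(m\ell)$. So (\ref{l7}) and (\ref{l3}) give $\bZ_2h'=3mh+O_{-1}(h)$, that is, $h\simeq\bZ h'$. It follows that $\ell$ and $\delta\psi$ are $O_0(h')$, and that $\xi=O_{-3}(h')$.

The same combination $h'$ appears in (\ref{l2}), which becomes $\bZ_1\delta\chi=Th'+O_1(h')$. Put $y=\delta\chi$. Then
$$h'\simeq T^{-1}\bZ y,\qquad\bar\xi\simeq T^{-4}Z^2\bZ^4y,\qquad\xi=O_{-4}(y).$$
So $y$ generates $\widehat\sM$. Equation (\ref{l5}) now says that $T^{-2}Z^4\bZ^4y=O_3(y)$, or
$$Z^4\bZ^4y=O_7(y).$$

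\subsubsection{Petrov type III}
Here $m=0$ and $\delta\psi=2\psi T\xi+O_0(\xi)$. Equation (\ref{l6}) gives $\bar\xi\simeq T^{-2}Z\bZ^2h$. Thus $\bar\xi=O_{-1}(h)$, $\ell=O_0(h)$ and $\xi=O_{-3}(h)$.

By (\ref{l3}), the right side of (\ref{l2}) is $2\psi h+2\eps\psi\bZ_{-1}\ell+O_2(\xi)$. By (\ref{e2}) we have $\psi\bZ_{-1}\ell=\bZ_1(\psi\ell)$. Also $T(\chi\bar\ell)=\bZ_1(\chi T\xi)+O_2(\xi)$. So the element
$$y=\delta\chi-\chi T\xi-2\eps\psi\ell$$
satisfies $\bZ_1y=2\psi h+O_{-1}(h)$. Hence
$$h\simeq\bZ y,\qquad\bar\xi\simeq T^{-2}Z\bZ^3y,\qquad\xi=O_{-2}(y),\qquad\delta\chi=O_1(y).$$
Again $y$ generates $\widehat\sM$, and (\ref{l5}) becomes
$$Z^3\bZ^3y=O_5(y).$$

\subsubsection{Petrov type N}
Here $\delta\chi=\chi T\xi+O_0(\xi)$. Put $y=h$. Equations (\ref{l4}) and (\ref{l3}) give
$$\bar\xi\simeq T^{-1}\bZ^2y,\qquad\xi=O_{-2}(y),\qquad\delta\chi=O_0(y).$$
So $y$ generates $\widehat\sM$. Equation (\ref{l5}) says that $TZ^2\bZ^2y=O_5(y)$, or
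$$Z^2\bZ^2y=O_3(y).$$

The three cases together establish the following.

\begin{proposition}
At a regular point with nonzero Weyl tensor, the system for $w=(F,G)$ satisfies {\rm(A)} with $q=4$ and {\rm(B)} with $n=\nu+1$.
\end{proposition}

By Theorem \ref{criterion}, $F$ and $G$ are analytic functions of $({\rm Re}\,\zeta,{\rm Im}\,\zeta,u)$. The CR functions $(\zeta,\eta)$ therefore map $M$ onto the analytic hypersurface
$${\rm Im}\,\eta=F(\zeta,\bar\zeta,{\rm Re}\,\eta).$$
Moreover $Z,T,A,S,m$ are analytic. Hence so are $p=iS/2$, $\partial_0=2pT$, $\lambda$, $c$ and $\mathsf m$. The metric (\ref{met}) is thus analytic in the coordinates $({\rm Re}\,\zeta,{\rm Im}\,\zeta,u,r)$, in which the congruence is tangent to $\partial_r$. This proves Theorem \ref{main}.

\subsubsection{Petrov type 0}
An Einstein metric whose Weyl tensor vanishes on an open set has constant curvature there, so it is analytic in normal coordinates. Its null geodesics form, locally, an open subset of $PN$. A shearfree congruence is a CR submanifold of this set, and the induced CR structure is that of the congruence; see \cite{PR} and the last subsection of \cite{HLN}.

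Combined with Theorem \ref{main}, this gives Theorem \ref{cr}. It also shows that every regular point has a chart in which $g$ is analytic. The transition maps between such charts are isometries of analytic metrics. They are linear in normal coordinates, and hence analytic. This proves Theorem \ref{metric}.

\end{document}
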